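\documentclass[aps,prl,twocolumn,groupedaddress]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Fractal particles in an ideal gas: normal diffusion at any roughness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It has been proposed that a planar particle with a boundary of fractal dimension $d$ performs a L\'evy flight of index $2/d$ in a normal heat bath. We prove that in the Brownian limit of Newtonian dynamics in an ideal gas it diffuses normally instead. However rough a connected planar particle is, its displacement is of order $t^{1/2}$ and has a Gaussian tail bound. If the convex hull has isotropic friction, the diffusion coefficient is bounded by $2/3$ and $4/\pi$ times that of the hull. We also derive the Langevin equation for non-convex bodies in two and three dimensions, including some with fractal boundary. This removes convexity from the mechanical theory of D\"urr, Goldstein and Lebowitz.
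\end{abstract}

\maketitle

Since Einstein~\cite{Einstein}, Brownian motion has been understood as the effect of a great many molecular impacts, and the suspended particle has usually been taken to be smooth and convex. Soot and colloidal aggregates are neither. Kolwankar~\cite{K05} asked whether shape alone can make diffusion anomalous in a normal heat bath. He proposed a Langevin equation with a local fractional derivative and argued that it turns Gaussian white noise into a L\'evy process. By counting impacts, he further argued that a planar particle with a boundary of dimension $1<d<2$, in a fluid of point atoms, performs a L\'evy flight of index $2/d$. Its displacement would then grow as $t^{d/2}$. Both arguments are heuristic, and a later review~\cite{K13} describes the mathematics of the equation as unfinished.

There is also a rigorous theory, which starts from Newton's laws and lets the mass of the atoms tend to zero. Holley~\cite{Holley} obtained the Ornstein--Uhlenbeck process on a line. D\"urr, Goldstein and Lebowitz did so for a sphere~\cite{DGL1} and for a rotating convex body~\cite{DGL2}. Later work treats several particles with smooth potentials~\cite{KL} and a strictly convex body in a dilute hard disc gas~\cite{BGS}. Recent kinetic theories also assume convexity~\cite{MHS,MP}, which makes repeated impacts by one atom rare. In a hollow they are the rule. Their effect on the mean drag, when the motion of the body is prescribed, has been computed for aggregates~\cite{MDM} and studied in depth by Plakhov~\cite{P04,PG,P07}. That work does not treat the fluctuating motion of a free body. We know of no derivation of this motion for a general non-convex hard body, nor of bounds that survive as the boundary becomes fractal.

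In this letter we supply both. We count atoms where they cross a convex surface around the particle, so that no normal to the fractal is needed. Entries give a martingale forward in time and exits give one backward in time. Conservation laws then bound the displacement independently of the roughness (Theorem~1), in disagreement with the prediction of~\cite{K05}. For a given shape the same method yields the Langevin equation (Theorem~2). The use of two directions of time goes back to Lyons and Zheng~\cite{LZ}. That fast atoms do not return was used in~\cite{DGL1}, comparison with scattering off a frozen particle in~\cite{KL}, and the decomposition of a planar body into hollows in~\cite{P04,P07}.

We first explain why the local fractional equation does not settle the matter. Its solution is defined in~\cite{K05} as a limit of sums proportional to $\sum_i\zeta_i(t_{i+1}-t_i)^\alpha$. For Gaussian noise $\zeta$ and non-random partitions these sums are Gaussian, and so is any limit in law after a non-random rescaling. A diverging variance means here that the law spreads without bound. It does not produce a power law tail. We therefore go back to the mechanics.

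We work in dimension $n=2$ or $3$ and set $k_BT=1$. In the plane, angular quantities point along a third axis $\hat z$. The body occupies $X_t+R_tK$, where $X$ is the centre of mass and $R$ is a rotation. We call $K$ \emph{admissible} if it lies in a fixed ball $|y|\le a$, is the closure of its interior, and is bounded by finitely many smooth pieces. Every finite generation of a Koch snowflake is admissible. Let $u=(U,\Omega)$ be the velocity and angular velocity in body axes, and put $u(y)=U+\Omega\times y$. The momentum and angular momentum are $\I u$. The inertia matrix $\I$, which contains the mass $M$, is held fixed.

The atoms have mass $\e^2$ and density $\rho/\e$, which is the scaling of~\cite{DGL1,DGL2}. They do not interact with one another, and they fill a periodic box of side at least $\e^{-3}$. An atom at $X+Ry$ with velocity $Rp/\e$ carries momentum and angular momentum $\e J$, where $J(y,p)=(p,y\times p)$. Between collisions
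\begin{gather}
\dot y=p/\e-u(y),\qquad \dot p=-\Omega\times p,\label{free}\\
\I\dot u=B(u)\I u,\qquad \dot J=B(u)J,\label{euler}
\end{gather}
with $B(u)(P,L)=-(\Omega\times P,\ \Omega\times L+U\times P)$. Throughout, $\nu$ denotes an outward unit normal. At $y\in\partial K$, with $j=J(y,\nu)$, an elastic collision gives
\begin{gather}
p'=p+\lambda\nu,\qquad \I u'=\I u-\e\lambda j,\nonumber\\
\lambda=-\frac{2(p-\e u(y))\cdot\nu}{1+\e^2j\cdot\I^{-1}j}.\label{coll}
\end{gather}

The system is in equilibrium. Thus $X$ and $R$ are uniform, $u$ is centred Gaussian with covariance $\I^{-1}$, and the points $(y_i,p_i)$ form an independent Poisson process outside $K$. Its intensity is $\rho\e^{-1}g(p)\,dy\,dp$, where $g$ is the standard Gaussian density. For each number of atoms the dynamics is a billiard. It is defined almost surely, preserves equilibrium and is reversible~\cite{CFS}.

Two standard facts will be used repeatedly. At a fixed time,
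\begin{equation}\label{static}
\E\Big|\e\sum_if(y_i,p_i)-\rho\!\int\! fg\Big|^2=\e\rho\!\int\! f^2g .
\end{equation}
Also, by Liouville's theorem, atoms arrive from outside at a surface fixed in the body at the mean rate
\begin{equation}\label{flux}
\rho\e^{-2}g(p)\,[(p-\e u(y))\cdot\nu]_-\,dS\,dp ,
\end{equation}
averaged over the equilibrium state of the body and the other atoms. Here $[\,\cdot\,]_-$ is the negative part. Departures obey the time-reversed formula.

Fix a unit vector $e$ in the laboratory, and write $x_t=e\cdot(X_t-X_0)$ and $v_t=\dot x_t$. Each $v_s$ is Gaussian with variance $1/M$, so Jensen's inequality gives
\begin{equation}\label{ballistic}
\E\,e^{\lambda x_t}\le e^{\lambda^2t^2/2M}\qquad(\lambda\in\mathbb R)
\end{equation}
for every shape and every $\e$. This excludes power law tails at a fixed time. It leaves open a L\'evy law on the scale $t^{d/2}$ at long times, which is the real question.

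The next step is to count crossings. Let $C$ be a closed convex set with $K\subset C\subset\{|y|\le a\}$. Let $Z^-$ and $Z^+$ be the sets of $(y,p)$ with $y\in\partial C$ and $p\cdot\nu<0$ or $p\cdot\nu>0$ respectively. Put
\[
d\mu=\rho\,g(p)\,|p\cdot\nu|\,dS\,dp .
\]
For a measurable function $\phi(R,y,p)$, define
\[
F_t(\phi)=\e\sum_{\rm entries}\phi-\e\sum_{\rm exits}\phi ,
\]
the sums being over crossings of $\partial C$ during $(0,t]$. An impact on $\partial K\cap\partial C$ counts as an entry followed at once by an exit.

\emph{Lemma. Let $|\phi|\le c_0(1+|p|)$, let $\e$ be small, and let $t\le T\le1/\e$. Then}
\begin{align}
F_t(\phi)={}&N^-_t(\phi)-N^+_t(\phi)+r_t\nonumber\\
&+\rho\!\int_0^t\!ds\!\int_{\partial C}\!\!dS\!\int\! dp\;g\,\phi\,\Big(u_s(y)-\frac p\e\Big)\!\cdot\nu ,\label{balance}
\end{align}
\emph{where $\E\sup_t|r_t|\le c\e T$. The processes $N^\pm$ start at zero, are linear in $\phi$, depend only on its values on $Z^\pm$, and have jumps at most $c\e^{1/2}$. The process $N^-_t$ is a martingale, and $N^+_T-N^+_{T-t}$ is a martingale for the reversed motion. Their predictable variations are the time integrals of $\int_{Z^\mp}\phi^2d\mu$, respectively, up to errors obeying the same bound as $r$. The constant $c$ depends only on $a,\rho,\I$ and $c_0$.}

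To prove this, put $|u|_*=\max_{y\in C}|u(y)|$ and
\[
\Lambda_t=\sup_{0\le s<t}\frac1{t-s}\int_s^t|u_{s'}|_*\,ds' .
\]
This process is predictable, and $\Lambda_t\ge|u_{t-}|_*$. The Hardy--Littlewood maximal inequality and stationarity give
\begin{equation}\label{HL}
\E\int_0^T\Lambda_t^2\,dt\le4T\,\E|u|_*^2\le cT .
\end{equation}
Call $(t,y,p)$, with $y\in\partial C$, \emph{fast} if $p\cdot\nu<-\e\Lambda_t$ and $|p|\le\e^{-1/2}$. Follow the free path through a fast point back to a time $s\in[0,t)$. It advances along the fixed direction $R_t\nu$ by more than $(t-s)\Lambda_t$, while no point of $C$ moves by more than $(t-s)\Lambda_t$. By convexity it stays outside the moving set $C$. It meets no periodic image either, since its relative displacement is at most $2\e^{-5/2}$. A fast entry is therefore the first contact of that atom with $C$.

Take the filtration generated by the motion of the body and the fast entries. For a Poisson process $\Pi$ of intensity $\kappa$, Mecke's formula~\cite{LP} states that
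\[
\E\sum_{z\in\Pi}f(z,\Pi)=\int\E f(z,\Pi\cup\{z\})\,\kappa(dz).
\]
Apply it to the initial atoms, with $f$ a bounded function of the history up to time $s$ multiplied by the indicator that $z$ makes a fast entry in a given set after $s$. An added atom changes nothing before its first contact with $C$. Both factors can therefore be computed from the motion without it. The initial data that lead to a fast entry are parametrised one to one by the fast points, with Jacobian $|(p/\e-u(y))\cdot\nu|$. Hence the predictable intensity of fast entries is exactly (\ref{flux}), evaluated at $u_{t-}$ and restricted to the fast points. We define $N^-(\phi)$ as $\e$ times the compensated sum of $\phi$ over them.

Now subtract this intensity from the mean rate of all entries. The mean sum of $1+|p|$ over the remaining entries equals the mean integral of $1+|p|$ against (\ref{flux}) over the points that are not fast. An incoming point of this kind has $|p\cdot\nu|\le\e\Lambda_t$ or $|p|>\e^{-1/2}$. The integral is thus at most $c\,\E\int_0^T(1+\Lambda_t^2)dt\le cT$, by (\ref{HL}). These entries contribute $O(\e T)$ to $F$.

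The same estimate lets us extend the compensator from the fast points to all of $Z^-$, at a cost $O(\e T)$. This gives the part $p\cdot\nu<0$ of the integral in (\ref{balance}). The predictable variation has rate $\int_{Z^-}\phi^2d\mu+O(\e(1+\Lambda_t^2))$. Finally, exits are the entries of the reversed motion, which has the same law and in which $u$ and $p$ change sign. They supply $N^+$ and the part $p\cdot\nu>0$. The lemma follows.

We now apply this to a fractal particle. Reflection is not defined on a curve without tangents, so we use admissible approximations $K_\e$. Their smallest feature may shrink arbitrarily fast with $\e$, and their surface area is unrestricted. For a convex body $C$, the translational friction matrix is
\begin{equation}\label{hull}
\Gamma_C=\frac{4\rho}{\sqrt{2\pi}}\,A,\qquad A=\int_{\partial C}\nu\otimes\nu\,dS .
\end{equation}
It is positive definite, and we call its least eigenvalue $\gamma_0$. It is continuous under Hausdorff convergence, because surface area measures converge weakly.

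\emph{Theorem 1. Let $K_\e$ be any admissible bodies whose convex hulls converge, as $\e\to0$, to a body $C$ with non-empty interior. The laws of $X-X_0$ are tight on bounded time intervals. Every limit has continuously differentiable paths and satisfies}
\begin{equation}\label{lower}
\E x_t^2\ge\frac{t^2}{M+\sigma^2t},\qquad \sigma^2=\frac{n+1}{4n}\tr\Gamma_C .
\end{equation}
\emph{Suppose also that $n=2$ and that each $K_\e$ is connected, and put $b=2a\tr\Gamma_C/\gamma_0$. Then every limit satisfies, for all $t,\ell>0$,}
\begin{gather}
(\E x_t^2)^{1/2}\le b+\Big(\frac4\pi\,t\,\tr\Gamma_C^{-1}\Big)^{1/2},\label{upper}\\
\mathbb P(|x_t|>b+\ell)\le2\exp\Big(-\frac{\pi\gamma_0\ell^2}{16\,t}\Big).\label{tail}
\end{gather}
\emph{In this case, before the limit is taken, $\E|x_t|\le c\sqrt t$ for all small $\e$ and all $t\le1/\e$, with $c$ independent of the roughness.}

In the proof we apply the lemma to the hull of $K_\e$, which we also denote by $C$. Let
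\[
Q_t=\I u_t+q_t,\qquad q_t=\e\sum_{y_i\in C}J(y_i,p_i).
\]
By (\ref{static}), $\E|q_t|^2\le c\e$. Collisions inside $C$ do not change $Q$, however many there are. For $\phi=J$ the integral in (\ref{balance}) vanishes, since $\int gJ\,dp=0$ and $\int_{\partial C}J(y,\nu)dS=0$. With (\ref{euler}) we obtain
\begin{equation}\label{Q}
Q_t=Q_0+\int_0^t\!B(u_s)Q_s\,ds+N^-_t(J)-N^+_t(J)+r_t .
\end{equation}
The integrand is bounded in $L^2$. Martingales with vanishing jumps and asymptotically Lipschitz predictable variation are tight, with continuous limits~\cite{JS}, and this property survives time reversal. So $Q$ is tight with continuous limits. The paths of $R$ and $X-X_0$ are tight because $\E\int_0^T|u|^2dt\le cT$. As $\int_0^T|q|dt\to0$ in mean, every limit has $\dot X=RU$ with $u=\I^{-1}Q$ continuous.

For (\ref{lower}) take $\phi=e\cdot Rp$. Now $F$ is the change in the laboratory momentum of everything inside $C$, and the integral in (\ref{balance}) again vanishes. Hence, uniformly in $s\le t$,
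\[
M(v_s-v_0)=N_s^--N_s^++o(1)
\]
in $L^1$. The error is bounded in $L^2$, because all the other terms are. It therefore remains $o(1)$ in mean after multiplication by the Gaussian variable $v_s$.

The backward martingale property gives $\E v_sN^+_s=0$. The forward one gives $\E v_sN^-_s=\E v_sN^-_t$. Multiplying by $v_s$, using $M\E v_s^2=1$ and integrating over $s$, we find
\begin{equation}\label{cov}
\E\big[x_t\,(N_t^-+Mv_0)\big]=t+o(1).
\end{equation}
The two terms in parentheses are uncorrelated. Since $R$ is uniform, the mean variation rate of $N^-$ tends to
\[
\frac1n\int_{Z^-}|p|^2d\mu=\frac{(n+1)\rho\,|\partial C|}{n\sqrt{2\pi}}=\sigma^2 .
\]
The Cauchy--Schwarz inequality applied to (\ref{cov}) now gives (\ref{lower}). The second moment passes to the limit by (\ref{ballistic}).

The upper bounds come from conservation of the number of atoms. Let $K_\e$ be planar and connected. It contains the extreme points of its hull, so $\partial C\setminus K_\e$ consists of open segments with endpoints in $K_\e$. We call these \emph{lids}. A simple arc in $C\setminus K_\e$ joining two different lids would separate the endpoints of the first lid, contradicting connectedness. Thus each component of $C\setminus K_\e$ has at most one lid, and an atom must leave by the lid through which it entered.

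Label each atom in $C$ by the normal of its lid, or by zero if it is in a closed cavity. Let $w_t$ be $\e$ times the sum of these labels, minus its mean. By (\ref{static}), $\E|w_t|^2\le c\e$. Choose
\[
\phi=e\cdot RA^{-1}\nu(y).
\]
Impacts on $\partial K_\e\cap\partial C$ cancel in $F$, so $F_t(\phi)=\int_0^te\cdot R_sA^{-1}dw_s$. Integration by parts gives
\begin{equation}\label{small}
\E|F_t(\phi)|\le c\,\e^{1/2}(1+t).
\end{equation}

Define a point $y_0$ of the body frame by
\[
A(\hat z\times y_0)=\int_{\partial C}\nu\,[(\hat z\times y)\cdot\nu]\,dS .
\]
Then $\int_{\partial C}\nu\,(u(y)\cdot\nu)\,dS=Au(y_0)$, and $2|y_0|\le2a\|A^{-1}\|\tr A=b+o(1)$. The term $p/\e$ in (\ref{balance}) integrates to zero because $\phi$ does not depend on $p$. What remains of the integral is $\rho$ times the displacement along $e$ of the point $Y=X+Ry_0$. Therefore
\begin{equation}\label{key}
\rho\,e\cdot(Y_t-Y_0)=N^+_t-N^-_t+F_t(\phi)-r_t .
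\end{equation}
The structure inside the hollows has dropped out.

Both martingales in (\ref{key}) have variation rate
\[
\int_{Z^\pm}\phi^2d\mu=\frac{2\rho^2}{\pi}\,e\cdot R\,\Gamma_C^{-1}R^{\mathsf T}e .
\]
Its mean is $\rho^2\tr\Gamma_C^{-1}/\pi$, and it never exceeds $2\rho^2/(\pi\gamma_0)$. Take $T=t$. The mean value, the triangle inequality and Fatou's lemma give (\ref{upper}).

Since the jumps vanish, the exponential supermartingale and Fatou's lemma give $\E e^{\lambda N}\le\exp(\lambda^2\rho^2t/\pi\gamma_0)$ for every limit in law $N$ of $N_t^\pm$. By Cauchy--Schwarz, in the limit,
\[
\E\exp[\lambda\,e\cdot(Y_t-Y_0)]\le\exp(4\lambda^2t/\pi\gamma_0).
\]
Chernoff's bound gives (\ref{tail}). Finally, (\ref{small}) and (\ref{key}) give $\E|x_t|\le c(1+\sqrt t+\e^{1/2}t)$, which is $O(\sqrt t)$ for $1\le t\le1/\e$. For $t\le1$ we use (\ref{ballistic}). This completes the proof of Theorem~1.

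In the planar case, (\ref{lower}) and (\ref{tail}) show that every long-time limit of $x_t/\sqrt t$ has positive variance and a Gaussian tail bound. So $\sqrt t$ is the only possible scale, and no stable law of index below two can arise. If $\Gamma_C$ is a scalar $\gamma_C$, then
\begin{equation}\label{D}
\frac{2}{3\gamma_C}\le\liminf_{t\to\infty}\frac{\E x_t^2}{2t}\le\limsup_{t\to\infty}\frac{\E x_t^2}{2t}\le\frac{4}{\pi\gamma_C}.
\end{equation}
The count of impacts in~\cite{K05} does diverge with the perimeter, as (\ref{flux}) shows. But the impulses delivered by one atom add up to the difference between its incoming and outgoing momenta, so they cannot be treated as independent.

We next identify the limit for a given shape. Let $K$ be a compact subset of $|y|<a$, and let $\Sigma\subset K$ be closed with zero $(n-1)$-dimensional Hausdorff measure. Suppose that near each point of $\partial K\setminus\Sigma$ the set $K$ is one side of a smooth surface. Its area may be infinite. From now on $C$ is the ball $|y|\le a$.

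Hold $K$ fixed. Call $z\in Z^-$ \emph{regular} if its billiard orbit avoids $\Sigma$, is never tangent to $K$, and leaves $C$ after finitely many reflections. Let $Sz\in Z^+$ be the point of exit. We show below that almost every $z$ is regular. Define
\begin{equation}\label{Gamma}
\Delta(z)=J(z)-J(Sz),\qquad \Gamma=\frac12\int_{Z^-}\Delta\otimes\Delta\,d\mu .
\end{equation}
Thus $\e\Delta$ is the total impulse and angular impulse of one visit.

\emph{Theorem 2. Let $K_\e$ be admissible and agree with $K$ outside neighbourhoods that shrink to $\Sigma$. Suppose that $|\partial K_\e|$ is bounded by a power of $1/\e$. In particular, $K_\e=K$ may be any admissible body. Then $(X-X_0,R,u)$ converges in law, in the Skorokhod topology, to the solution of $\dot X=RU$, $\dot R=R(\Omega\times\cdot\,)$ and}
\begin{equation}\label{langevin}
\I\,du=\big[B(u)\I u-\Gamma u\big]dt+\sqrt{2\Gamma}\,dW ,
\end{equation}
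\emph{started from equilibrium, where $W$ is a standard Wiener process.}

We begin with the scattering map. Cover $\Sigma$ by finitely many open balls of total surface area less than $\eta$, and stop an orbit when it reaches one of them or leaves $C$. The remaining walls have finite area, and tangent rays form a null set. The map from one reflection to the next is injective and preserves the flux measure, which we write as $\mu$ on every surface. The successive images of $Z^-$ are disjoint, so almost every incoming orbit stops after finitely many steps. Those stopped by a ball have measure at most $c\eta$.

Letting $\eta\to0$ shows that the regular points have full measure. They form an open set on which $S$ is smooth and preserves $\mu$. If $\iota(y,p)=(y,-p)$, then $\iota S$ is an involution of this set, so $S$ is onto $Z^+$ up to a null set. The involution preserves $\Delta$ and exchanges $J\circ S$ with $-J$. Consequently
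\begin{equation}\label{sym}
\int(J\circ S)\otimes\Delta\,d\mu=-\int J\otimes\Delta\,d\mu=-\Gamma .
\end{equation}

We also need $u$ itself to be tight. The Poisson variable $q$ is centred and its $k$th cumulants are $O(\e^{k-1})$, so $\E|q|^{2k}\le c_k\e^k$. By (\ref{flux}), the sum of $|q|^{2k}$ just after each entry, exit and collision has mean at most $c_kT(1+|\partial K_\e|)\e^{k-2}$. This tends to zero for large $k$. Between these events $\dot q=B(u)q$, and $\E\int_0^T|B(u)q|dt\to0$. Hence $\sup_{t\le T}|q_t|\to0$ in probability. By (\ref{Q}), $u$ is tight with continuous limits.

The main step relates the outgoing noise to the incoming noise. Let $\psi$ be smooth with compact support in the regular set. We claim that for each $t$, in probability,
\begin{equation}\label{io}
N_t^+(\psi\circ S^{-1})=N_t^-(\psi)-\!\int_0^t\!ds\!\int\!\psi\,(u_s\cdot\Delta)\,d\mu+o(1).
\end{equation}

Extend $\psi$ to a function $\Psi(y,p)$ in $C$ that is constant along regular orbits of the fixed body and zero elsewhere. The reflections are transversal, so $\Psi$ is smooth up to the walls. Its support is compact and avoids $\Sigma$ and the tangent directions. For small $\e$ it therefore does not distinguish $K_\e$ from $K$. Moreover $p\cdot\nabla_y\Psi=0$, and on $\partial K$ the function $\Psi$ is even in $p\cdot\nu$.

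By (\ref{static}), $G_t=\e\sum_{y_i\in C}\Psi(y_i,p_i)$ satisfies $G_t-G_0\to0$. We compute this difference as the sum of three contributions.

The first comes from crossings of $\partial C$ and is given by the lemma. Its term of order $1/\e$ vanishes because $S$ preserves $\mu$. Up to $o(1)$ it equals $N^-_t(\psi)-N^+_t(\psi\circ S^{-1})$ plus the time integral of
\begin{equation}\label{c1}
\rho\int_{\partial C}dS\int dp\;g\,\Psi\,u(y)\cdot\nu .
\end{equation}

The second comes from free motion. By (\ref{free}) its rate is $-\e\sum_i[u(y_i)\cdot\nabla_y+(\Omega\times p_i)\cdot\nabla_p]\Psi$, and (\ref{static}) allows us to replace the sum by its mean. The second term in the bracket has mean zero, since $g$ is isotropic. The field $u(y)$ is divergence free, so the first term gives
\begin{equation}\label{c2}
\rho\Big(\int_{\partial K}-\int_{\partial C}\Big)dS\int dp\;g\,\Psi\,u(y)\cdot\nu .
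\end{equation}

The third comes from collisions. By (\ref{coll}) and the evenness of $\Psi$,
\[
\Psi(y,p')-\Psi(y,p)=2\e\,(u\cdot j)\,\nu\cdot\nabla_p\Psi(y,p')
\]
up to an error $O(\e^2(1+|p|+|u|)^2)$. Only a fixed compact part of $\partial K\setminus\Sigma$ is involved, so by (\ref{flux}) these errors contribute $O(\e)$ to $G$. Collisions at which $\e|u|$ exceeds a fixed positive constant are negligible for the same reason. Let $h$ equal $2j\,\nu\cdot\nabla_p\Psi$ for $p\cdot\nu>0$ and zero otherwise. It is smooth and vanishes unless $p\cdot\nu$ exceeds a positive constant. The third contribution is then $\e^2\sum_{\rm coll}u\cdot h(y,p')+o(1)$.

To evaluate it, extend $h$ off $\partial K$ to a smooth function $H$ with compact support away from $\Sigma$ and $\partial C$. The quantity $\e^2\sum_iH(y_i,p_i)$ is $O(\e)$ in mean. Its balance equation and (\ref{static}) give
\begin{align*}
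\e^2\sum_{\rm coll}h(y,p')&=-\int_0^t\e\sum_ip_i\cdot\nabla_yH\,ds+o(1)\\
&=t\int h\,d\mu+o(1).
\end{align*}
The left side has total variation of bounded mean, by (\ref{flux}). Since $u$ is tight with continuous limits, we may insert the factor $u$ by freezing it on short time intervals. The third contribution is thus, up to $o(1)$, the time integral of
\begin{equation}\label{c3}
2\rho\int_{\partial K}\!dS\;u(y)\cdot\nu\int_{p\cdot\nu>0}\!\!dp\;g\,(p\cdot\nu)\,\nu\cdot\nabla_p\Psi .
\end{equation}

When (\ref{c1}), (\ref{c2}) and (\ref{c3}) are added, the integrals over $\partial C$ cancel. Using evenness and integrating by parts in $p\cdot\nu$, we are left with
\[
\int_{\partial K,\ p\cdot\nu>0}\Psi\;2(p\cdot\nu)\,(u\cdot j)\,d\mu .
\]
Here $2(p\cdot\nu)j$ is the jump of $J$ at a reflection from the fixed body. Along an orbit $\Psi$ is constant, $\mu$ is preserved, and these jumps add up to $-\Delta$. The last integral is therefore $-\int\psi\,(u\cdot\Delta)\,d\mu$, which proves (\ref{io}).

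Apply (\ref{io}) to the components of $\chi_k\,(J\circ S)$, where the smooth cutoffs $\chi_k$ have compact support in the regular set and increase to one there. By the lemma, removing the cutoff changes each martingale by a term whose second moment tends, as $\e\to0$, to $t\int(1-\chi_k)^2|J\circ S|^2d\mu$. This vanishes as $k\to\infty$. The drift converges by dominated convergence. Atoms that are trapped for a long time are thus controlled without following them. Using (\ref{sym}),
\[
N_t^+(J)=N_t^-(J\circ S)+\int_0^t\Gamma u_s\,ds+o(1).
\]
Substitution in (\ref{Q}) gives
\[
\I u_t=\I u_0+\int_0^t\big[B(u)\I u-\Gamma u\big]ds+N^-_t(\Delta)+o(1).
\]

The martingale $N^-(\Delta)$ has vanishing jumps, and its predictable covariation tends to $2\Gamma t$. By the martingale central limit theorem~\cite{JS} it converges to $\sqrt{2\Gamma}\,W$, independent of the initial state. Every limit therefore solves (\ref{langevin}). The noise is additive and the drift is locally Lipschitz, so the solution is unique. This proves Theorem~2.

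Some examples show the range of these results. For a convex body there is at most one reflection, and (\ref{Gamma}) becomes $(4\rho/\sqrt{2\pi})\int_{\partial K}j\otimes j\,dS$. This is the convex case of~\cite{DGL2}, and its translational block is (\ref{hull}).

For a fractal example, attach a rectangular base to the teeth
\[
\big[\tfrac12\big(k^{-s}+(k+1)^{-s}\big),\,k^{-s}\big]\times[0,k^{-s}],\qquad k\ge1,
\]
where $0<s<1$. At resolution $\delta$ the teeth merge beyond $k\sim\delta^{-1/(1+s)}$, and the $\delta$-neighbourhood of the boundary has area of order $\delta^{2s/(1+s)}$. The box dimension is $d=2/(1+s)$, which takes every value in $(1,2)$. The corners form a countable closed set $\Sigma$. If $K_\e$ keeps the first $\lfloor1/\e\rfloor$ teeth, both theorems apply and the limit is (\ref{langevin}).

If a planar body has a rotational symmetry of order at least three about its centre of mass, the translational block of $\Gamma$ is a scalar $\gamma$ and does not couple to rotation. Then $X$ is the integrated Ornstein--Uhlenbeck process, with diffusion coefficient $1/\gamma$. This covers each generation of the Koch snowflake built on a triangle of side $l$. From the first generation on, the hull is a regular hexagon with $\gamma_C=\sqrt{24/\pi}\,\rho l$. The bounds (\ref{D}) hold for all these generations, and also when the generation tends to infinity with $1/\e$ at any rate.

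The constant $2/3$ in (\ref{D}) cannot be improved. Reversal of every incoming velocity would give $\gamma=3\gamma_C/2$. Small hollows approximate this reflection law arbitrarily well~\cite{PG,P07}, and they can be placed identically on the sides of a regular polygon. We do not claim that $4/\pi$ is optimal. For a fixed symmetric shape, Theorem~2 and Plakhov's minimal mean resistance~\cite{P04} give a constant closer to one. That route does not cover roughness which grows with $1/\e$.

The results rest on several assumptions. The bath is an ideal gas in equilibrium with elastic collisions, so they concern the free molecular regime and say nothing about hydrodynamic effects in a liquid. The statements about $t\to\infty$ refer to the limit $\e\to0$. At a fixed mass ratio the diffusive bound is proved only for $t\le1/\e$. The upper bounds of Theorem~1 use planar connectedness, and we assert no such bound for arbitrary shapes in three dimensions. For a boundary that is nowhere smooth we bound all the limits but do not prove that there is only one. In particular, we do not know whether the friction of the Koch snowflake converges with the generation.

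To conclude, the Brownian limit of a connected planar particle in a gas of point atoms is diffusive at any roughness. The dimension of the boundary does not enter the exponent, and the convex hull fixes the rate of diffusion within explicit bounds. For a broad class of non-convex and fractal shapes the motion obeys a Langevin equation with Gaussian white noise, whose friction is the second moment (\ref{Gamma}) of the impulse per visit. This agrees qualitatively with measurements on soot in the free molecular regime, where the projected area accounts for the diffusion coefficient~\cite{CS}. It would be interesting to find which three-dimensional fractals obey a uniform bound like (\ref{D}).

\end{document}
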